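\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\A{\mathbb A}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cV{\mathcal V}
\def\bm{\mathbf m}\def\bn{\mathbf n}
\def\GL{\mathrm{GL}}\def\U{\mathrm U}\def\M{\mathrm M}\def\Her{\mathrm{Her}}
\def\tr{\operatorname{tr}}\def\ord{\operatorname{ord}}\def\diag{\operatorname{diag}}
\def\vol{\operatorname{vol}}\def\Ind{\operatorname{Ind}}\def\End{\operatorname{End}}
\def\Ad{\mathrm{Ad}}\def\avg{\operatorname*{avg}}
\def\la{\langle}\def\ra{\rangle}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

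\begin{document}
\title{Petersson norms of Hermitian Miyawaki lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $n\geq r+2$ we express the Petersson norm of the Miyawaki lift from $\U(r,r)$ to $\U(n+r,n+r)$ by special values of $L$-functions. It follows that the lifting of Atobe and Kojima is injective in this range, over every imaginary quadratic field, as soon as the Ikeda lift which defines it is non-zero.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Atobe and Kojima \cite{AK} carried Ikeda's construction \cite{Ik2} of Miyawaki lifts over to Hermitian modular forms. To an elliptic newform $f$ and a Hermitian eigenform $g$ of degree $r$ they attached a cusp form of degree $n+r$, and showed that it is a Hecke eigenform unless it is zero. The question whether it can be zero was left open. Kim and Yamauchi \cite{KY} proved the non-vanishing for $r=1$ and $n\equiv3\pmod4$. For $r>1$ and $4\mid n+r$ they deduced it from a conjecture on Rankin convolutions. Apart from Atobe's work \cite{At} on the case $(r,n)=(1,0)$, no formula for the norm of the lift seems to be known.

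The purpose of this paper is to compute the norm, and thereby to settle the non-vanishing problem, for all $r\geq1$ and $n\geq r+2$.

We describe the result in more detail. Let $E$ be an imaginary quadratic field of discriminant $-D$ and $\chi$ its quadratic character. We fix positive integers $r$, $n$, $\kappa$, put $N=n+r$ and $m=n+2r$, and assume that
\begin{itemize}
\item $n\geq r+2$;
\item $\kappa$ is even and $\kappa>m$.
\end{itemize}
Let $f$ be a primitive form of weight $\kappa-m+1$, of level one if $m$ is odd, and of level $D$ and character $\chi$ if $m$ is even. Write $S^{(m)}_\kappa$ for the space of adelic holomorphic cusp forms of weight $\kappa$ and level one on $G_m=\U(m,m)$, and $I\in S^{(m)}_\kappa$ for the Ikeda lift of $f$ \cite{Ik3}. The Miyawaki lift of $g\in S_\kappa^{(r)}$ is the element of $S^{(N)}_\kappa$ given by
\[\cM(I,g)(z)=\int_{G_r(\Q)\backslash G_r(\A)}I(z,x)\overline{g(x)}\,dx.\]
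All adelic quotients are given volume one.

\begin{main}[cf. Theorems \ref{thm:32} and \ref{thm:91}]
If $I\neq0$ and $g$ is a Hecke eigenform, then
\[\frac{\|\cM(I,g)\|^2}{\|I\|^2\|g\|^2}
=C_{r,\kappa}\,\frac{L\bigl(\frac{n+1}2,g\times f\bigr)\prod_{j=2N+1}^{2m}L(j,\chi^j)}
{\prod_{i=n+1}^{m}L(i,\chi^i)L(i,f,\Ad,\chi^{i-1})},\]
where $C_{r,\kappa}>0$ is an explicit constant depending only on $E$, $r$, $\kappa$. Moreover, $g\mapsto\cM(I,g)$ is injective on $S^{(r)}_\kappa$. The classical lifting of \cite{AK} is likewise injective whenever the classical Ikeda lift is non-zero.
\end{main}

Neither the class number of $E$ nor the Satake parameters of $g$ are restricted. For Siegel modular forms a formula of this type was conjectured by Ikeda \cite[Conjecture 5.1]{Ik2}, and Ito \cite{It} rewrote that conjecture in terms of integrals of matrix coefficients. We first prove the Hermitian formula in the latter shape (Theorem \ref{thm:31}).

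As in \cite{KY}, we view the Fourier coefficients of the lift as integrals of theta functions. Kim and Yamauchi average these coefficients over one genus. We instead average their absolute squares over all genera, which recovers the Petersson norm, much as in Katsurada's evaluation \cite{Ka} of the norm of the Ikeda lift. The contribution of each genus is given by the Rallis inner product formula, and the limit of the resulting integrand by the equidistribution of horospheres.

Two difficulties have to be overcome. First, the functions to which the Rallis formula should be applied are not cuspidal. In \S\ref{sec:5} we change $I$ and $g$ at one split prime so that these functions become supercuspidal there. A local uniqueness statement, proved in \S\ref{sec:4}, allows us to return to level one. Secondly, the limit has to be exchanged with an integral over $G_r(\A)$. This requires a uniform mean value estimate for Fourier--Jacobi coefficients, the proof of which is postponed to \S\ref{sec:8}. The classical lifting is discussed in \S\ref{sec:9}.

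Our method does not cover $n\leq r+1$, where the Rallis integral ceases to converge absolutely. We use Mok's endoscopic classification \cite{Mo} once, in Proposition \ref{prop:12}. It is not needed when $n\geq3r+2$ (see Remark \ref{rem:81}).

\section*{\bf Notation}

Let $\cO$ be the integer ring of $E$, and put $E_v=E\otimes\Q_v$ and $\cO_p=\cO\otimes\Z_p$. We write $|a|_E=|a\bar a|$, both locally and adelically. For even $i$ the symbol $\chi^i$ means the trivial character of conductor one. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi\sqrt{-1}x}$.

We denote by $\Her_m$ the space of Hermitian matrices of size $m$, and put $a^*={}^t\bar a$ and $B[a]=a^*Ba$. The unitary group of $B$ is denoted by $\U_B$. We call $B\in\Her_m(\Q_p)$ semi-integral if $\tr(B\,\Her_m(\Z_p))\subset\Z_p$. For $y\in\M_d(E_p)$ we put
\[A(y)=(\cO_p^dy+\cO_p^d)/\cO_p^d,\qquad \|y\|=\#A(y).\]

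For an algebraic group $H$ we put $[H]=H(\Q)\backslash H(\A)$, and write $R$ for right translation. The Haar measure on $G_r(\A)$ for which $\vol[G_r]=1$ is factorized so that $G_r(\Z_p)$ has volume one for every $p$. The symbol $\avg$ denotes an average over a compact group.

\section{\bf Preliminaries on Hermitian modular forms}\label{sec:1}

Let $G_m$ be the unitary group of $J_m=\mat{0}{-1_m}{1_m}{0}$. Its Siegel parabolic subgroup $P_m$ consists of the products of
\[\bm(a)=\diag(a,a^{*-1}),\qquad \bn(b)=\mat1b01\qquad(b\in\Her_m).\]
Put $K_{m,p}=G_m(\Q_p)\cap\GL_{2m}(\cO_p)$, and let $K_{m,\infty}$ be the stabilizer of $\sqrt{-1}\,1_m$ in the Hermitian upper half-space. We embed $G_N\times G_r$ in $G_m$ in the usual way. If $p$ splits in $E$, then we identify $G_m(\Q_p)$ with $\GL_{2m}(\Q_p)$.

The determinant identifies $G_m(\Q)\backslash G_m(\A)/G_m(\R)\prod_pK_{m,p}$ with a finite abelian group $\cC$, which is independent of $m$ and isomorphic to the class group of $E$. The space $S^{(m)}_\kappa$ is the sum over $\cC$ of spaces of classical cusp forms of weight $\kappa$ and character $\det^{-\kappa/2}$ (see \cite[\S2]{Ka}). We write
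\[W_B(F;x)=\int_{[\Her_m]}F(\bn(b)x)\psi(-\tr Bb)\,db.\]
For holomorphic cusp forms this vanishes unless $B>0$.

A Hecke eigenform $g\in S_\kappa^{(r)}$ is understood to be an eigenform at all primes. It generates an irreducible representation $\otimes_v\pi_v$. We have $\la R(y)g,g\ra=\|g\|^2\prod_vc_{\pi_v}(y_v)$, where $c_{\pi_v}(1)=1$. The standard $L$-function $L(s,g)=\prod_pL(s,\pi_p)$ is normalized to have centre $\frac12$. Write $L(s,\pi_p)=\prod_i(1-\beta_{p,i}p^{-s})^{-1}$.

\begin{proposition}[{Shimura \cite[Theorems 19.8 and 20.13]{Sh}}]\label{prop:11}
\leavevmode
\begin{enumerate}
\item For every $p$, every irreducible $K_{r,p}$-spherical representation $\pi_p$ and $\Re s\gg0$,
\[\int_{G_r(\Q_p)}\|y\|^{-s-r}c_{\pi_p}(y)\,dy=\frac{L(s+\frac12,\pi_p)}{\prod_{j=1}^{2r}L_p(2s+j,\chi^j)}.\]
\item The series $L(s,g)$ converges absolutely for $\Re s>\frac{r+1}2$.
\end{enumerate}
\end{proposition}

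It follows from (2) that
\begin{equation}\label{eq:11}
|\beta_{p,i}|\leq p^{(r+1)/2}
\end{equation}
for all $p$, and that the inequality is strict outside a set of primes of density zero.

We recall some standard facts on the spherical functions $\varphi_\lambda$ of a reductive group over $\Q_v$ (cf.\ \cite{Ma}). Put $\Xi=\varphi_0$. We have $|\varphi_\lambda|\leq\varphi_{\Re\lambda}$. Let $\lambda$ be real. Then $\varphi_\lambda\leq\varphi_\mu$ if $\lambda$ lies in the convex hull of the Weyl orbit of $\mu$, and $\varphi_\lambda(a)\leq a^\lambda\Xi(a)$ if $\lambda$ and $a$ are dominant. The $K$-finite matrix coefficients of a representation induced from a tempered representation twisted by $\lambda$ are $O(\varphi_\lambda)$. For dominant $a$ and the modulus character $\delta(a)\geq1$ we have
\begin{equation}\label{eq:12}
\Xi(a)\preceq\delta(a)^{-1/2},\qquad \vol(KaK)\preceq\delta(a).
\end{equation}
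Here $\preceq$ denotes an inequality up to a factor $C(1+\log_p\|a\|)^C$, with $C$ independent of $p$ and $a$. The corresponding estimates hold over $\R$. There we put $\|y\|=\prod_i|a_i|_E$ for $y$ in the double coset of $\bm(\diag(a_i))$ with $|a_i|_E\geq1$.

Put $\theta=\frac12-\frac1{4r^2+1}$. Let $\Xi_v^\theta$ be the spherical function of $G_r(\Q_v)$ attached to the character $\bm(\diag(a_i))\mapsto\prod_i|a_i|_E^\theta$. Then
\[\Xi^\theta_v(y^{-1})=\Xi^\theta_v(y)\leq\|y\|^\theta\Xi(y).\]

\begin{proposition}\label{prop:12}
Let $\sigma$ be an irreducible cuspidal representation of $G_r(\A)$ which is supercuspidal at a split prime. Then for every $v$ the $K_{r,v}$-finite matrix coefficients of $\sigma_v$ are $O(\Xi_v^\theta)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 2.5.2]{Mo}, $\sigma$ belongs to the packet of a global Arthur parameter. The localization of this parameter at the given prime is an irreducible representation of the Weil group. Hence the parameter is a single cuspidal representation of $\GL_{2r}(\A_E)$. Its exponents at all places lie in $[-\theta,\theta]$ by \cite{LRS} and \cite[Proposition 3.3]{MS}, and they are symmetric about $0$ by unitarity. By the definition of the local packets, $\sigma_v$ is a subquotient of a representation induced from a tempered one twisted by these exponents. The facts recalled above now apply.
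\end{proof}

Let $Q$ be the standard parabolic subgroup of $G_m$ with Levi factor $\GL_N(E)\times G_r$, and $U$ its unipotent radical. We write $a$ for $\bm(\diag(a,1_r))$ when $a\in\GL_N$. For $t>0$ we equip
\[\cA_t=\GL_N(E)\backslash\{a\in\GL_N(\A_E)\mid t\leq|\det a|_E\leq2t\}\]
with the Haar measure of total mass one.

\begin{lemma}\label{lem:13}
Let $f_1$ on $[G_m]$ and $f_2$ on $[G_r]$ be bounded and uniformly continuous. Then
\[\lim_{t\to0}\int_{\cA_t}\int_{[G_r]}\int_{[U]}f_1(uxa)f_2(x)\,du\,dx\,da=\int_{[G_m]}f_1\int_{[G_r]}f_2.\]
This also holds for $r=0$, that is, for the Siegel parabolic subgroup of $G_N$.
\end{lemma}

\begin{proof}
We use Margulis's thickening argument (cf.\ \cite{EM}). We have $\cA_t=\cA_1a_t$ with $a_t=t^{1/2N}1_N$ at the real place. The measure $f_2(x)\,du\,dx\,da$ for $t=1$ can be approximated in total variation by a finite sum of measures with continuous densities supported in small open subsets of $Q(\A)$. Thicken each of them by a small neighbourhood of $1$ in the adelic opposite unipotent group. Conjugation $u\mapsto a_t^{-1}ua_t$ does not enlarge this neighbourhood for $t\leq1$. So the integral is approximated, uniformly in $t\leq 1$, by a matrix coefficient of $L^2([G_m])$ at $a_t$.

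By the Howe--Moore theorem \cite{HM} and strong approximation for $\mathrm{SU}(m,m)$, we may therefore replace $f_1$ in the limit by its average along the fibres of $\det:[G_m]\to[\U(1)]$. By Hilbert's Theorem 90 the map $a\mapsto\det a/\overline{\det a}$ carries the measure of $\cA_t$ to the Haar measure of $[\U(1)]$. The assertion follows.
\end{proof}

\section{\bf The Ikeda lift and its Fourier--Jacobi coefficients}\label{sec:2}

Write $f=\sum_j\lambda(j)j^{(\kappa-m)/2}q^j$. Define $\alpha_p$ by $\lambda(p)=\alpha_p+\chi^{m-1}(p)\alpha_p^{-1}$. Then $|\alpha_p|=1$ by Deligne's theorem and the theory of newforms, and we write $\alpha_p=p^{s_p}$. We define Euler products by
\begin{align*}
L_p(s,g\times f)&=L(s+s_p,\pi_p)L(s-s_p,\pi_p),\\
L_p(s,f,\Ad,\chi^i)&=L_p(s,\chi^i)L_p(s+2s_p,\chi^{i+m-1})L_p(s-2s_p,\chi^{i+m-1}).
\end{align*}

Let $\Pi_p=\Ind_{P_m}^{G_m}|\det|_E^{s_p}$ be the unitary degenerate principal series. Let $\Phi_p^0$ be its spherical vector with $\Phi^0_p(1)=\|\Phi^0_p\|=1$, and put $c_p(x)=\la\Pi_p(x)\Phi_p^0,\Phi_p^0\ra$. For $\Phi\in\Pi_p$ and $\det B\neq0$ we define, by a stable integral,
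\[w_p(\Phi;B)=\alpha_p^{\ord_p(D^{[m/2]}\det B)}\,t_p^{-1}\int_{\Her_m(\Q_p)}\Phi(J_m\bn(b))\psi_p(-\tr Bb)\,db,\]
where $t_p=\prod_{i=0}^{m-1}(1-\chi^i(p)\alpha_p^{-2}p^{i-m})$. Then
\[w_p(\Pi_p(\bm(a))\Phi;B)=|\det a|_E^{m/2}w_p(\Phi;B[a]).\]
The function $w_p=w_p(\Phi_p^0;\cdot)$ is the normalized Siegel series $\widetilde F_p(\cdot\,;\alpha_p)$ of \cite{Ik3}. It is supported on semi-integral matrices. The inner product of $\Pi_p$ can be computed on the big cell. Hence Plancherel's formula shows that $w_p(\Phi;\cdot)$ is square integrable and that
\begin{equation}\label{eq:21}
c_p(\bn(b))=\int\psi_p(\tr Bb)\,d\nu_p(B),
\end{equation}
where $\nu_p$ is the probability measure proportional to $|w_p(B)|^2dB$. Put $w_\infty(B)=(\det B)^{(\kappa-m)/2}e^{-2\pi\tr B}$ for $B>0$.

\begin{proposition}[{Ikeda \cite[\S\S5, 13]{Ik3}}]\label{prop:21}
There is $I\in S_\kappa^{(m)}$ such that, for $B>0$ and $a\in\GL_m(\A_E)$,
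\[W_B(I;\bm(a))=|\det a|_E^{m/2}\prod_vw_v(B[a_v]).\]
\end{proposition}

The form $I$, and even its classical component, is non-zero unless $m$ is even and $f$ has complex multiplication (see \cite[\S2]{Ka} for the exact criterion). By the Iwasawa decomposition the $p$-factor of $W_B(I;x)$ is $w_p(\Pi_p(x_p)\Phi_p^0;B)$. Thus $I$ is a Hecke eigenform with spherical functions $c_p$.

Let $\cI$ be the span of the forms $\xi I$, where $\xi$ runs over the characters of $\cC$ with $\xi^2=1$. If $h\in\U_B(\A)$, then $\det\bm(h)=(\det h)^2$. Hence every $F\in\cI$, and every linear combination of its right translates, satisfies
\begin{equation}\label{eq:22}
W_B(F;\bm(h)x)=W_B(F;x)\qquad(h\in\U_B(\A)).
\end{equation}

The centre of $U$ is $\bn(\Her_N)$, and the quotient by the centre is $\M_{N,2r}(E)$. With a suitable choice of sign the commutator pairing on this quotient is
\[[u,u']=\pm(u'J_ru^*-uJ_ru'^*).\]
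Conjugation by $y\in G_r$ acts on the quotient by $u\mapsto uy^{-1}$. Put $\cJ=U\rtimes G_r$.

Let $0<T\in\Her_N(\Q)$. We fix a unitary Hecke character $\chi_0$ of $E$ extending $\chi^N$. It determines the Weil representation $\omega=\omega_T$ of $\cJ(\A)\rtimes\U_T(\A)$ on $L^2(\M_{N,r}(\A_E))$. The centre of $U$ acts by $\psi(\tr Tb)$, and $\omega(h)\phi(z)=\phi(h^{-1}z)$ for $h\in \U_T(\A)$. Put $\Theta(j;\phi)=\sum_{z\in\M_{N,r}(E)}\omega(j)\phi(z)$. The map $\phi\otimes H\mapsto\Theta(ux;\phi)H(x)$ is an equivariant isometry of $\omega\,\widehat\otimes\,L^2([G_r])$ onto the corresponding eigenspace of the centre in $L^2([\cJ])$ (see \cite{Ik1}). We use it as an identification.

Let $F$ be a linear combination of finite-adelic translates of elements of $\cI$. Denote by $F_T$ its $T$-th Fourier coefficient along $\bn(\Her_N)$. For $a\in\GL_N(\A_E)$ we have the finite theta decomposition
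\begin{equation}\label{eq:23}
F_T(uxa)=\sum_i\Theta(ux;\phi_i)H_i(x).
\end{equation}
The functions $H_i$ are smooth and bounded. Since $F$ is holomorphic, we may take the archimedean component of each $\phi_i$ to be the Gaussian.

\begin{lemma}\label{lem:22}
For $h\in\U_T(\A)$ we have $F_T(uxha)=\sum_i\Theta(ux;\omega(h)\phi_i)H_i(x)$.
\end{lemma}

\begin{proof}
Both sides are functions of $j=ux\in[\cJ]$. Every Hermitian matrix with upper left block $T$ is equivalent under $U(\Q)$ to some $B=\diag(T,S)$, so it suffices to compare the $B$-th Fourier coefficients. On the left we get $W_B(F;jha)$. On the right we get $\sum_i\omega(h^{-1}jh)\phi_i(0)W_S(H_i;x)$, which equals $W_B(F;h^{-1}jha)$ by \eqref{eq:23}. These agree by \eqref{eq:22}.
\end{proof}

We need the Rallis inner product formula (cf.\ \cite{Li}) in the following form.

\begin{proposition}\label{prop:23}
Let $\Psi=\sum_i\phi_i\otimes H_i'$, where the $\phi_i$ are as above and the $H_i'$ are smooth, rapidly decreasing and cuspidal. If $\la R(y)\Psi,\Psi\ra$ is integrable on $G_r(\A)$, then
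\[\int_{[\U_T]}\Bigl|\sum_i\int_{[G_r]}\Theta(x;\omega(h)\phi_i)H'_i(x)\,dx\Bigr|^2dh=\int_{G_r(\A)}\la R(y)\Psi,\Psi\ra\,dy.\]
\end{proposition}

\begin{proof}
The form $T$ is anisotropic and $N>2r$. By the Siegel--Weil formula, due to Weil \cite{We} for $N>4r$ and to Ichino \cite[Theorem 1.1]{Ic} for $N\leq4r$, the integral over $[\U_T]$ of a theta function on $G_{2r}$ is the value of the associated Siegel Eisenstein series at the regular point $s_0=N/2-r$. Thus the left side is the value at $s_0$ of a doubling integral. Since the $H'_i$ are cuspidal, this integral unfolds for $\Re s\gg0$ to
\[\int_{G_r(\A)}\la R(y)\Psi,\Psi\ra\Delta(y)^{s-s_0}dy,\]
where $\Delta$ is a bounded positive function (see \cite{GPR,Li}). By assumption the last integral is holomorphic for $\Re s>s_0$ and continuous for $\Re s\geq s_0$. Let $s\to s_0$.
\end{proof}

\section{\bf Statement of the main theorems}\label{sec:3}

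We define $\cM(F,g)$ for arbitrary cusp forms $F$ on $G_m$ and $g$ on $G_r$ as in the introduction. Recall that $n\geq r+2$, or equivalently $N\geq2r+2$.

\begin{theorem}\label{thm:31}
For all $F\in\cI$ and $g\in S_\kappa^{(r)}$ we have
\[\|\cM(F,g)\|^2=\int_{G_r(\A)}\la R(y)F,F\ra\overline{\la R(y)g,g\ra}\,dy,\]
and the integral converges absolutely.
\end{theorem}

Since $\kappa>2r$, the representation $\pi_\infty$ is the holomorphic discrete series of scalar weight $\kappa$. We denote the inverse of its formal degree by
\[C_{r,\kappa}=\int_{G_r(\R)}|c_{\pi_\infty}(y)|^2dy.\]

\begin{theorem}\label{thm:32}
If $g\in S^{(r)}_\kappa$ is a Hecke eigenform, then
\[\|\cM(I,g)\|^2=C_{r,\kappa}\,\frac{L\bigl(\frac{n+1}2,g\times f\bigr)\prod_{j=2N+1}^{2m}L(j,\chi^j)}
{\prod_{i=n+1}^{m}L(i,\chi^i)L(i,f,\Ad,\chi^{i-1})}\,\|I\|^2\|g\|^2,\]
all Euler products being absolutely convergent. Moreover, $\cM(F,g)\neq0$ for all non-zero $F\in\cI$ and all non-zero $g\in S_\kappa^{(r)}$.
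\end{theorem}

\begin{remark}
Harish-Chandra's formula for the formal degree and the volume formula of \cite{Gr} give
\[C_{r,\kappa}^{-1}=2^{1-2r}\prod_{j=1}^{2r}|L(1-j,\chi^j)|\prod_{i,j=1}^r\frac{\kappa-2r+i+j-1}{i+j-1}.\]
This value is not used below.
\end{remark}

\section{\bf The local integrals}\label{sec:4}

Let $\pi_p$ be a local component of a Hecke eigenform in $S_\kappa^{(r)}$. We identify $P_m\backslash G_m$ with the variety of Lagrangian subspaces $L$ of $V_1\oplus V_2=E_p^{2N}\oplus E_p^{2r}$. Let $\Omega$ be the set of those $L$ which project onto $V_2$. It is the dense open orbit of $G_N\times G_r$.

For $L\in\Omega$ the space $L_1=L\cap V_1$ is isotropic of rank $n$, and $L/L_1$ is the graph of an anti-isometry $L_1^\perp/L_1\to V_2$. Thus $\Omega$ is a principal $G_r$-bundle over $Q'\backslash G_N$, where the parabolic subgroup $Q'$ has Levi factor $\GL_n(E_p)\times G_r$. The sections of $\Pi_p$ supported in $\Omega$ form the $G_N\times G_r$-module
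\begin{equation}\label{eq:41}
\Pi_p^\Omega\simeq\Ind_{Q'}^{G_N}\bigl(|\det|_E^{s_p}\otimes C_c^\infty(G_r(\Q_p))\bigr).
\end{equation}

\begin{lemma}\label{lem:41}
The product of a matrix coefficient of $\Pi_p$ and one of $\overline{\pi_p}$ is integrable on $G_r(\Q_p)$. The integral $Z_p=\int c_p(y)\overline{c_{\pi_p}(y)}\,dy$ is positive, and
\[Z_p=\frac{L_p\bigl(\frac{n+1}2,g\times f\bigr)\prod_{j=2N+1}^{2m}L_p(j,\chi^j)}
{\prod_{i=n+1}^{m}L_p(i,\chi^i)L_p(i,f,\Ad,\chi^{i-1})}.\]
\end{lemma}

\begin{proof}
Choose $\gamma\in K_{m,p}$ representing a point of $\Omega$ for which $L_1$ is a coordinate subspace and the anti-isometry preserves the standard lattices. By computing Pl\"ucker coordinates we find that $\Phi_p^0(\gamma ky)=\|y\|^{-s_p-m/2}$ for $k\in K_{N,p}$ and $y\in G_r(\Q_p)$. Integration over $\Omega$ therefore gives
\begin{equation}\label{eq:42}
c_p(y)=\frac{\int\|xy\|^{-s_p-m/2}\|x\|^{s_p-m/2}dx}{\int\|x\|^{-m}dx}\qquad(y\in G_r(\Q_p)),
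\end{equation}
where $x$ runs over $G_r(\Q_p)$.

By \eqref{eq:11} the matrix coefficients of $\pi_p$ are dominated by a positive spherical function which is at most $\|y\|^{(r+1)/2}\Xi(y)$. Since $\delta(y)^{1/2}\leq\|y\|^{r-1/2}$ and $n>r$, this spherical function is integrable against $\|y\|^{-m/2}$, and hence against the convolution square of $\|y\|^{-m/2}$. Every matrix coefficient of $\Pi_p$ is dominated by \eqref{eq:42} with $s_p=0$. This proves the convergence.

The spherical transform turns convolutions into products, and $\|y^{-1}\|=\|y\|$. By Proposition \ref{prop:11} (1) with $s=\frac n2\pm s_p$, the numerator of \eqref{eq:42} contributes
\[\prod_\pm\frac{L(\frac{n+1}2\pm s_p,\pi_p)}{\prod_{i=n+1}^mL_p(i\pm2s_p,\chi^{i+m})}.\]
The two factors are non-zero and complex conjugate. The same proposition, applied to the trivial representation, shows that the denominator of \eqref{eq:42} is
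\[\prod_{i=n+1}^mL_p(i,\chi^i)L_p(i,\chi^{i-1})\prod_{j=2N+1}^{2m}L_p(j,\chi^j)^{-1}.\]
The formula follows.
\end{proof}

Suppose now that $p$ splits. Then $\Pi_p$ and
\[\Sigma(\pi_p)=\Ind_{Q'}^{G_N}(|\det|_E^{s_p}\otimes\overline{\pi_p})\]
are irreducible, since they are unitarily induced representations of general linear groups \cite{Be}. The Satake parameters of $\Sigma(\pi_p)$ are those of $\overline{\pi_p}$ together with
\begin{equation}\label{eq:43}
\alpha_p^{\pm1}p^{(n+1)/2-j}\qquad(1\leq j\leq n).
\end{equation}

\begin{lemma}\label{lem:42}
Let $p$ be split and $v^0\in\pi_p$ a spherical vector. The $G_r(\Q_p)$-coinvariants of $\Pi_p^\Omega\otimes\overline{\pi_p}$ are isomorphic to $\Sigma(\pi_p)$. Their image in the coinvariants of $\Pi_p\otimes\overline{\pi_p}$ contains the class of $\Phi_p^0\otimes\overline{v^0}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:41}. Let $\tau_s$ be the element of the spherical Hecke algebra of $G_r(\Q_p)$ with Satake transform $L(s+\frac12,\cdot)^{-1}$. It is invariant under $y\mapsto y^{-1}$. By Proposition \ref{prop:11} (1), the convolution of $\tau_s$ with $\|\cdot\|^{-s-r}$ is supported on $K_{r,p}$ for $\Re s\gg0$. The same is true for all $s$, since its values are polynomials in $p^{-s}$. Take $s=\frac n2+s_p$. Then $\Pi_p(\tau_s)\Phi_p^0\in\Pi_p^\Omega$, while $\tau_s$ acts on $v^0$ by a non-zero scalar in view of \eqref{eq:11}.
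\end{proof}

\section{\bf The auxiliary prime}\label{sec:5}

A form in $S^{(r)}_\kappa$ is determined by finitely many of the numbers $W_S(g;\bm(a))$. We can therefore fix an odd prime $\ell$ with the following properties:
\begin{enumerate}
\item[(A)] $\ell$ splits into principal primes of $E$, at which $\chi_0$ is unramified;
\item[(B)] each non-zero $g\in S_\kappa^{(r)}$ has a coefficient $W_S(g;\bm(a))\neq0$ with $S\in\GL_r(\cO_\ell)$ and $a_\ell=1$.
\end{enumerate}
Let $0\neq F\in\cI$. By (A) there is a $G_m(\Q_\ell)$-equivariant map $\Phi\mapsto F_\Phi$ from $\Pi_\ell$ to cusp forms which sends $\Phi_\ell^0$ to $F$. Let $0\neq g\in S_\kappa^{(r)}$ be an eigenform for the Hecke algebra at $\ell$, and let $\pi_\ell$ be the span of its $G_r(\Q_\ell)$-translates.

Write $K_m(\ell)=1+\ell\M_{2m}(\Z_\ell)$. For $X\in\M_{2m}(\F_\ell)$ define a character of $K_m(\ell)$ by $\vartheta_X(1+\ell Z)=\psi_\ell(\ell^{-1}\tr XZ)$. Choose $C\in\GL_r(\F_\ell)$ generating the multiplicative group of a subfield with $\ell^r$ elements, and put
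\[\mathcal N_m=\mat00{1_m}0,\qquad Y=\mat0{-C}00,\qquad X=\mathcal N_r-Y=\mat0C{1_r}0.\]
Since $C$ is not a square in that field, the characteristic polynomial of $X$ is irreducible.

\begin{lemma}\label{lem:51}
There is a non-zero $g'\in\pi_\ell$ on which $K_r(\ell)$ acts by $\vartheta_Y$.
\end{lemma}

\begin{proof}
Take $S$ and $a$ as in (B), and put
\[g_1=\avg_{b\in\ell^{-1}\Her_r(\Z_\ell)}\psi_\ell(-\tr Sb)R(\bn(b))g.\]
Then $W_S(g_1;\bm(a))=W_S(g;\bm(a))\neq0$. Let $d=\bm(\ell1_r)\in G_r(\Q_\ell)$. The vector $R(d)g$ is fixed by the normal subgroup of $K_r(\ell)$ whose elements have upper right block divisible by $\ell^2$. The vector $R(d)g_1$ is a twisted average of $R(d)g$ over $\bn(\ell\Her_r(\Z_\ell))$. Hence $K_r(\ell)$ acts on it by the character attached to $\mat00S0$. This matrix is conjugate to $Y$ under $\GL_{2r}(\F_\ell)$, so a $K_{r,\ell}$-translate of $R(d)g_1$ has the required property.
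\end{proof}

The character $\vartheta_{\mathcal N_m}$ is trivial on $K_m(\ell)\cap J_m^{-1}P_mJ_m$. So there is a non-zero $\vartheta_{\mathcal N_m}$-eigenvector $\Phi_1\in\Pi_\ell$ supported on $P_mJ_mK_m(\ell)$.

After reordering the basis, $U(\Q_\ell)$ is the group of block upper unipotent matrices of type $(N,2r,N)$. Since $N\geq2r$, we can choose $u_0\in U(\Z_\ell)$ whose $(1,2)$-block $u_1$ and $(2,3)$-block $u_2$ satisfy $u_2u_1\equiv X\pmod\ell$. Both blocks then have rank $2r$ modulo $\ell$. We put
\[\Phi'=\Pi_\ell(u_0)\Phi_1,\qquad F'=F_{\Phi'}.\]

\begin{lemma}\label{lem:52}
We have $\Phi'\in\Pi_\ell^\Omega$, and $\Phi'\otimes\overline{g'}$ has non-zero image in $\Sigma(\pi_\ell)$.
\end{lemma}

\begin{proof}
The support of $\Phi'$ is the residue class modulo $\ell$ of the Lagrangian $P_mJ_mu_0^{-1}$. By the rank condition this class is a point of the open orbit over $\F_\ell$. Hence $\Phi'\in\Pi_\ell^\Omega$. The description of $\Omega$ as a principal $G_r$-bundle is valid over $\Z_\ell$, so $\Pi_\ell(y)\Phi'$ and $\Phi'$ have disjoint supports for $y\in G_r(\Q_\ell)$ outside $K_r(\ell)$. The middle block of $u_0\mathcal N_mu_0^{-1}$ is $\mathcal N_r-u_2u_1\equiv Y$, so $K_r(\ell)$ acts on $\Phi'$ by $\vartheta_Y$. Therefore
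\[\int_{G_r(\Q_\ell)}\la\Pi_\ell(y)\Phi',\Phi'\ra\overline{\la R(y)g',g'\ra}\,dy=\vol(K_r(\ell))\|\Phi'\|^2\|g'\|^2\neq0.\]
This Hermitian form factors through the coinvariants.
\end{proof}

For $T>0$ and $a\in\GL_N(\A_E)$ we define a function on $[\cJ]$ by
\[\Psi_{T,a}(ux)=F'_T(uxa)\overline{g'(x)}.\]

\begin{lemma}\label{lem:53}
We can write $\Psi_{T,a}=\sum_i\phi_i\otimes H_i'$ so that the following hold.
\begin{enumerate}
\item The $H'_i$ are rapidly decreasing and cuspidal, and all their irreducible constituents are supercuspidal at $\ell$.
\item The $\phi_i$ have a common $\ell$-component $\phi'$, and $\la\omega(y)\phi',\phi'\ra=0$ for $y\in G_r(\Q_\ell)$ outside $K_r(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider \eqref{eq:23} for $F_{\Phi_1}$. Its left side is an eigenvector of the group $a_\ell(U\cap K_m(\ell))a_\ell^{-1}$, and it vanishes unless $\ell^2T[a_\ell]\equiv1_N\pmod\ell$. In that case the lattice $\ell\M_{N,2r}(\cO_\ell)$ is self-dual for $\psi_\ell(\tr T[a_\ell][u,u'])$. Hence the eigenspace in $\omega_\ell$ is spanned by a single vector $\phi^0$.

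Conjugate by $a_\ell$, and realize $\omega_\ell$ on functions on $\M_{N,2r}(\Q_\ell)$. There the $(1,2)$-block of $U$ acts by translations, and $\GL_{2r}(\Q_\ell)$ acts linearly up to an unramified character. The vector $\phi^0$ is the characteristic function of $\ell\M_{N,2r}(\Z_\ell)$. It is fixed by $K_r(\ell)$, so we may take the $H_i$ to be $\vartheta_{\mathcal N_r}$-eigenvectors.

Passing from $F_{\Phi_1}$ to $F'$ keeps the $H_i$ and replaces $\phi^0$ by $\phi'=\omega(u_0)\phi^0$. The support of $\phi'$ is a residue class of rank $2r$ modulo $\ell$. If $z$ and $zy$ both lie in this class, then multiplication by an integral left inverse of $z$ shows that $y\in K_r(\ell)$. This proves (2).

The functions $H_i'=H_i\overline{g'}$ are rapidly decreasing $\vartheta_X$-eigenvectors. Since $X$ stabilizes no proper non-zero subspace of $\F_\ell^{2r}$, the character $\vartheta_X$ is non-trivial on the intersection of $K_r(\ell)$ with the unipotent radical of any proper parabolic subgroup of $\GL_{2r}(\Q_\ell)$. (It is very cuspidal in the sense of Carayol \cite{Ca}.) Thus all constant terms of $H'_i$ vanish, and so do all proper Jacquet modules of a representation generated by a $\vartheta_X$-eigenvector. This proves (1).
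\end{proof}

\section{\bf Proof of Theorem \ref{thm:31}}\label{sec:6}

We keep the notation of \S\ref{sec:5}. Put $\Lambda_p=\M_{N,2r}(\cO_p)$. For semi-integral $T\in\Her_N(\Q_p)$ and $y\in G_r(\Q_p)$ we define $\eta_p(T,y)\geq0$ by
\begin{equation}\label{eq:61}
\eta_p(T,y)^2=\avg_{u'\in\Lambda_py^{-1}}\ \avg_{u\in\Lambda_p}\psi_p(\tr T[u,u']).
\end{equation}
The inner average is $0$ or $1$. For $y\in G_r(\A)$ let $S(y)$ be the finite set of primes $p\neq\ell$ with $y_p\notin K_{r,p}$. Note that $\Psi_{T,a}=0$ unless $T[a_p]$ is semi-integral for all $p\neq\ell$.

\begin{lemma}\label{lem:61}
The coefficient $\la R(y)\Psi_{T,a},\Psi_{T,a}\ra$ vanishes unless $y_\ell\in K_r(\ell)$. Its absolute value is at most
\[2^{rN}\|\Psi_{T,a}\|^2\,\|y_\infty\|^{-N/2}\Xi_\infty^\theta(y_\infty)\prod_{p\in S(y)}\eta_p(T[a_p],y_p)\Xi_p^\theta(y_p).\]
\end{lemma}

\begin{proof}
Let $\cV_\infty$ and $\cV_\ell$ be the lines spanned by the Gaussian and by $\phi'$. For $p\neq\ell$ let $\cV_p$ be the finite-dimensional subspace of $\omega_p$ fixed by $a_p(U\cap K_{m,p})a_p^{-1}$. Then $\Psi_{T,a}\in(\otimes_v\cV_v)\otimes L^2([G_r])$. For $v\neq\ell$ the group $K_{r,v}$ preserves $\cV_v$ and fixes $\Psi_{T,a}$.

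Let $P_v$ be the orthogonal projection onto $\cV_v$, and $b_v$ the operator norm of $P_v\omega(y_v)P_v$. By Lemma \ref{lem:53} (2), $b_\ell=0$ unless $y_\ell\in K_r(\ell)$. A Gaussian integral gives $b_\infty\leq2^{rN}\|y_\infty\|^{-N/2}$. Let $p\neq\ell$. Then $b_p^2$ is the norm of $P_p\omega(y_p)P_p\omega(y_p)^{-1}P_p$. This operator is the average of $P_p\omega(a_pu'a_p^{-1})P_p$ over $u'\in y_p(U\cap K_{m,p})y_p^{-1}$. Each term vanishes when the inner average in \eqref{eq:61}, formed with $T[a_p]$, vanishes. Hence $b_p\leq\eta_p(T[a_p],y_p)$.

By Lemma \ref{lem:53} (1) and orthogonality we may replace $L^2([G_r])$ by an irreducible $\sigma$ as in Proposition \ref{prop:12}. For $v\neq\ell$ the invariance under $K_{r,v}$ allows us to replace $y_v$ by the operator
\[B_v=\avg_{k,k'\in K_{r,v}}P_v\omega(ky_vk')P_v\otimes\sigma_v(ky_vk')\]
on $\cV_v\otimes\sigma_v$. It remains to show that $\|B_v\|\leq b_v\Xi_v^\theta(y_v)$. We use the spectral radius argument of \cite{CHH}. Let $e$ be a $K_{r,v}$-finite vector. Proposition \ref{prop:12} and the relation $\avg_k\Xi^\theta_v(xkx')=\Xi^\theta_v(x)\Xi^\theta_v(x')$ give
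\[\la(B_v^*B_v)^je,e\ra\leq C_e\,(b_v\Xi_v^\theta(y_v))^{2j}\qquad(j\geq1).\]
So the spectral measure of $e$ for $B_v^*B_v$ is supported in $[0,(b_v\Xi_v^\theta(y_v))^2]$. Since such vectors are dense, the bound follows.
\end{proof}

Put
\[\mathcal E_t(y)=\int_{\cA_t}\sum_{T>0}|\la R(y)\Psi_{T,a},\Psi_{T,a}\ra|\,da.\]
The next proposition will be deduced from Lemma \ref{lem:61} in \S\ref{sec:8}.

\begin{proposition}\label{prop:62}
The functions $\mathcal E_t$, $t>0$, are dominated by a single integrable function on $G_r(\A)$.
\end{proposition}

\begin{proposition}\label{prop:63}
The assertion of Theorem \ref{thm:31} holds for the pair $(F',g')$.
\end{proposition}

\begin{proof}
Put $\cM'=\cM(F',g')$. Lemma \ref{lem:13} for $G_N$ and Parseval's formula give
\[\|\cM'\|^2=\lim_{t\to0}\int_{\cA_t}\sum_{T>0}|W_T(\cM';a)|^2da.\]
Unfolding the sum over each $\GL_N(E)$-class, we see that $|W_T(\cM';a)|^2$ may be replaced here by $\int_{[\U_T]}|W_T(\cM';ha)|^2dh$. By Lemma \ref{lem:22},
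\[W_T(\cM';ha)=\sum_i\int_{[G_r]}\Theta(x;\omega(h)\phi_i)H_i'(x)\,dx.\]
Lemma \ref{lem:53} and Proposition \ref{prop:62} show that Proposition \ref{prop:23} applies for all $T$ and almost all $a$. By Fubini's theorem,
\[\|\cM'\|^2=\lim_{t\to0}\int_{G_r(\A)}\Bigl(\int_{\cA_t}\sum_{T>0}\la R(y)\Psi_{T,a},\Psi_{T,a}\ra\,da\Bigr)dy.\]
Since $y$ commutes with $a$, Parseval's formula identifies the expression in parentheses with
\[\int_{\cA_t}\int_{[G_r]}\int_{[U]}F'(uxay)\overline{F'(uxa)}\cdot\overline{g'(xy)}g'(x)\,du\,dx\,da.\]
By Lemma \ref{lem:13} this tends to $\la R(y)F',F'\ra\overline{\la R(y)g',g'\ra}$. Proposition \ref{prop:62} and dominated convergence finish the proof.
\end{proof}

We can now prove Theorem \ref{thm:31}. Suppose first that $g$ is an eigenform at $\ell$. Consider the two Hermitian forms on $\Pi_\ell\otimes\overline{\pi_\ell}$ whose values at $\Phi\otimes\overline{g_1}$ are
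\[\|\cM(F_\Phi,g_1)\|^2,\qquad\int_{G_r(\A)}\la R(y)F_\Phi,F_\Phi\ra\overline{\la R(y)g_1,g_1\ra}\,dy.\]
The second is the product of an integral over $G_r(\Q_\ell)$ and an integral over the remaining places which does not depend on $\Phi$ or $g_1$. The former converges absolutely by Lemma \ref{lem:41}, and the latter by Proposition \ref{prop:63}.

Both forms are $G_N(\Q_\ell)$-invariant and factor through the $G_r(\Q_\ell)$-coinvariants. Their difference therefore induces a multiple of the inner product on the irreducible unitary representation $\Sigma(\pi_\ell)$. By Lemma \ref{lem:52} and Proposition \ref{prop:63} this multiple is zero. By Lemma \ref{lem:42} the two forms then agree at $\Phi_\ell^0\otimes\overline g$, which is the desired identity.

In general we decompose $g$ into eigenforms at $\ell$ with distinct eigenvalues. The cross terms on the right side of Theorem \ref{thm:31} vanish. Those on the left side vanish by Lemma \ref{lem:42}, since $\Sigma(\pi_\ell)$ determines $\pi_\ell$. This completes the proof. \qed

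\section{\bf Proof of Theorem \ref{thm:32}}\label{sec:7}

We may assume that $I\neq0$. The normalized matrix coefficient of a lowest weight vector of scalar weight $\kappa$ is given by the Bergman kernel of weight $\kappa$. Its restriction from $G_m(\R)$ to $G_r(\R)$ is therefore $c_{\pi_\infty}$. For a Hecke eigenform $g$, Theorem \ref{thm:31} thus reads
\[\|\cM(I,g)\|^2=C_{r,\kappa}\|I\|^2\|g\|^2\prod_pZ_p.\]
The absolute convergence in that theorem implies that $\sum_p|Z_p-1|<\infty$. Lemma \ref{lem:41} gives the asserted formula, and shows that $\prod_pZ_p>0$. The Dirichlet and adjoint Euler products are evaluated at integers greater than $1$, so the product $L(\frac{n+1}2,g\times f)$ converges absolutely as well.

For general $F$ and $g$, write $F=\sum_iF_i$ and $g=\sum_jg_j$ as sums of Hecke eigenforms with distinct systems of eigenvalues. The right side of Theorem \ref{thm:31} is the sum of the corresponding integrals for the pairs $(F_i,g_j)$. The normalized matrix coefficient of $F_i$ is that of some $\xi I$. Hence the integral for $(F_i,g_j)$ is a positive multiple of the integral for $(I,\xi g_j)$, which we have just seen to be positive. Therefore $\cM(F,g)\neq0$. \qed

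\section{\bf Mean values of Fourier--Jacobi coefficients}\label{sec:8}

It remains to prove Proposition \ref{prop:62}. In this section $T$ denotes the upper left $N\times N$ block of $B\in\Her_m$. The constants $C$ may depend on $F'$ and $g'$, but not on $t$, $y$ or $p$. Put
\[e_p(y)=\int\eta_p(T,y)^2d\nu_p(B).\]

\begin{lemma}\label{lem:81}
Let $S$ be a finite set of primes different from $\ell$, and let $y_p\in G_r(\Q_p)$ for $p\in S$. Then
\[\int_{\cA_t}\sum_{T>0}\|\Psi_{T,a}\|^2\prod_{p\in S}\eta_p(T[a_p],y_p)^2\,da\leq C^{1+\#S}\prod_{p\in S}e_p(y_p).\]
\end{lemma}

\begin{proof}
The function $g'$ is bounded. By reduction theory there is $c>0$ such that $[G_r]$ is covered by the elements $\bn(b)\bm(a')k$ with $|\det a'|_E\geq c$ and $k\in\prod_vK_{r,v}$. Up to scalars of modulus one, the translates of $F'$ by these $k$ are finitely many forms $F_\Phi$. For such a section $\Phi$ put $\rho=\prod_v\rho_v$, where
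\[\rho_\ell=|w_\ell(\Phi;\cdot)|^2,\qquad\rho_p(B)=|w_p(B)|^2\eta_p(T,y_p)^2\quad(p\in S),\]
and $\rho_v=|w_v|^2$ at the other places.

Let $P'\subset\GL_m(E)$ be the group of matrices $q=\mat1z01\diag(a,a')$ of type $(N,r)$, with right Haar measure $dq=dz\,da\,da'$. By Parseval's formula on $[\Her_m]$ and Proposition \ref{prop:21}, it suffices to bound
\[\int|\det a'|_E^{-r}\,|\det q|_E^m\sum_{B>0}\rho(B[q])\,dq.\]
Here $q$ runs over the part of $[P']$ on which $t\leq|\det a|_E\leq2t$ and $|\det a'|_E\geq c$.

The variety $\mathcal X=\{B\mid\det T\det B\neq0\}$ is a homogeneous space of $P'$ with invariant gauge form $(\det B)^{-m}dB$. The stabilizers are products of two unitary groups, so they all have Tamagawa number $4$. By the Hasse principle for Hermitian forms, distinct rational orbits lie in distinct adelic orbits. Unfolding, we find that the above integral is at most
\begin{equation}\label{eq:81}
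C\int|\det B/\det T|_\A^{-r}\,\rho(B)\,dB_\infty\prod_p(1-p^{-1})^{-2}dB_p.
\end{equation}
Here $B\in\mathcal X(\A)$ is subject to $B_\infty>0$, $t\leq|\det T|_\A\leq2t$ and $|\det B/\det T|_\A\geq c$.

Let $\mu_p$ be the image of $(1-p^{-1})^{-2}\rho_p\,dB_p$ under $B\mapsto(|\det T|_p^{-1},|\det B|_p^{-1})$. It is a finite measure on the group $\Q_{>0}\times\Q_{>0}$. If $p\in S$, then its mass is at most $Ce_p(y_p)$.

Suppose that $p\notin S$ and $p\nmid D\ell$. For integral $B$ we have $w_p(B)=1$ if $\ord_p\det B=0$, and $w_p(B)=\lambda(p)$ if $\ord_p\det B=1$. Hence, up to errors $O(p^{-2})$, the masses of $\mu_p$ at $(1,1)$, $(p,1)$, $(1,p)$ are
\[1,\qquad p^{-1},\qquad|\lambda(p)|^2p^{-1}.\]
On the other hand, $\int|\Phi_p^0(J_m\bn(b))|^2db$ is $p^{-m^2}$ times the number of Lagrangians modulo $p$, so it equals $1+p^{-1}+O(p^{-2})$. Also $|t_p|^{-2}=1+(|\lambda(p)|^2-2)p^{-1}+O(p^{-2})$. By Plancherel's formula the total mass of $\mu_p$ is $1+(1+|\lambda(p)|^2)p^{-1}+O(p^{-2})$. So all other points together have mass $O(p^{-2})$. In terms of Dirac measures $\mathbf d$ we obtain
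\[\mu_p\leq\mu_p'*(\mathbf d_{(1,1)}+p^{-1}\mathbf d_{(p,1)})*(\mathbf d_{(1,1)}+|\lambda(p)|^2p^{-1}\mathbf d_{(1,p)}),\]
where $\mu'_p$ is the sum of $\mathbf d_{(1,1)}$ and a positive measure of mass $O(p^{-2})$.

Consequently the convolution $\mu$ of all the $\mu_p$ is at most $\mu'*\mu''$. Here $\mu'$ has mass at most $M=C^{1+\#S}\prod_{p\in S}e_p(y_p)$, and $\mu''$ gives mass $|\lambda(j)|^2/(ij)$ to each pair $(i,j)$ of positive integers. By Hecke's bound $\sum_{j\leq x}|\lambda(j)|^2=O(x)$, the $\mu''$-measure of a box $[x,2x]\times[x',2x']$ is bounded. Hence the $\mu$-measure of every such box is $O(M)$.

Fix $B_\infty$ in \eqref{eq:81}. For each $j\geq0$ the conditions $t\leq|\det T|_\A\leq2t$ and $2^jc\leq|\det B/\det T|_\A\leq2^{j+1}c$ confine the finite part of $B$ to two such boxes. Thus \eqref{eq:81} is
\[O\Bigl(M\sum_{j\geq0}2^{-jr}\int_{B_\infty>0}\rho_\infty(B_\infty)\,dB_\infty\Bigr)=O(M).\qedhere\]
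\end{proof}

\begin{lemma}\label{lem:82}
We have
\[\sum_p\int_{G_r(\Q_p)-K_{r,p}}e_p(y)^{1/2}\,\Xi_p^\theta(y)\,dy<\infty.\]
\end{lemma}

\begin{proof}
Put $A=A(y^{-1})$, so that $\#A=\|y\|$, and put $d=2r+2\leq N$. The symbol $\preceq$ now allows a factor $C(1+\log_p\|y\|)^C$. By \eqref{eq:21} and \eqref{eq:61},
\begin{equation}\label{eq:82}
e_p(y)=\avg_{u\in\Lambda_p,\;u'\in\Lambda_py^{-1}}c_p(\bn([u,u'])).
\end{equation}

Let $b=[u,u']$. The module $A(b)$ is a subquotient of the sum of $A$ and its Galois conjugate. So it is generated by $2r$ elements, and $\|b\|\leq\|y\|^2$. Hence $\bn(b)$ lies in the double coset of an element $\bm(\diag(a_1,\dots,a_{2r},1,\dots,1))$ with $|a_1|_E\geq\dots\geq|a_{2r}|_E\geq1$ and $\prod_i|a_i|_E=\|b\|$. If $p$ splits, then we take $a_i\in\Q_p$. The real part of the parameter of $c_p$ has dominant representative $\bigl(\frac{m-1}2,\frac{m-1}2,\frac{m-3}2,\frac{m-3}2,\dots\bigr)$, while $\delta^{1/2}=\prod_i|a_i|_E^{m-i+1/2}$. By \eqref{eq:12} and Chebyshev's sum inequality,
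\begin{equation}\label{eq:83}
|c_p(\bn(b))|\preceq\prod_{i=1}^{2r}|a_i|_E^{[i/2]-m/2}\leq\|b\|^{-N/2}\leq\|b\|^{-d/2}.
\end{equation}

For $x\in\M_{d,N}(\cO_p)$ define a semi-integral matrix by $T_x=x^*J_{d/2}\,x/\sqrt{-D}$. Averaging first over the lower half of $x$, we find that
\[\avg_x\psi_p(\tr bT_x)=\|b\|^{-d/2}.\]
Therefore \eqref{eq:82} and \eqref{eq:83} give $e_p(y)\preceq\avg_x\eta_p(T_x,y)^2$.

By \eqref{eq:61}, $\eta_p(T_x,y)^2$ is the proportion of vectors in $A^N$ killed by $x^*J_{d/2}x$. This proportion does not decrease if we pass to the upper left $d\times d$ block. Writing $k(x)$ for the order of the kernel of $x\in\M_d(\cO_p)$ on $A^d$, we obtain
\begin{equation}\label{eq:84}
e_p(y)\preceq\|y\|^{-d}\avg_xk(x)k(x^*)\leq\|y\|^{-d}\avg_xk(x)^2.
\end{equation}
Now $k(x)^2$ is the order of the kernel of $x$ on $(A\oplus A)^d$. A vector whose entries generate a submodule $H$ is killed with probability $(\#H)^{-d}$, and there are at most $(\#H)^d$ such vectors. So $\avg_xk(x)^2$ is at most the number of submodules of $A\oplus A$.

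Over a discrete valuation ring with $q$ residue classes, a module of type $\lambda$ with a bounded number of generators has $O(q^{\sum_j\mu'_j(\lambda'_j-\mu'_j)})$ submodules of type $\mu$, where $'$ denotes the conjugate partition. This follows from Birkhoff's formula (see \cite{Bu}). If $A$ has type $\lambda$, then $\#\End A=q^{\sum_j\lambda_j'^2}$, and $\mu'_j(2\lambda'_j-\mu'_j)\leq\lambda_j'^2$. Applying this to each local factor of $\cO_p$, we get
\[e_p(y)\preceq\|y\|^{-d}\,\#\End A.\]
For dominant $y$ the elementary divisors give $\delta(y)=\|y\|^{2r}/\#\End A$, whether or not $p$ splits. By \eqref{eq:12} we conclude that
\begin{equation}\label{eq:85}
\vol(K_{r,p}yK_{r,p})\,e_p(y)^{1/2}\,\Xi_p^\theta(y)\preceq\|y\|^{r-d/2+\theta}=\|y\|^{\theta-1}.
\end{equation}

The number of double cosets with $\|y\|=p^j$ is bounded by a polynomial in $j$. So each local integral converges, and the double cosets with $\|y\|\geq p^2$ contribute $O(p^{2\theta-2})$.

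Finally, let $p\nmid D$ and $\|y\|=p$. Then $p$ splits and $A$ is supported at one prime above $p$. The variables $k(x)$ and $k(x^*)$ depend on different components of $x$, so they are independent, and each has mean at most $2$. The first bound in \eqref{eq:84} gives $e_p(y)=O(p^{-d})$, and the left side of \eqref{eq:85} is $O(p^{\theta-3/2})$. Since $\theta<\frac12$, both contributions are summable over $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:62}]
We apply Lemma \ref{lem:61}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:81} with $S=S(y)$ and with $S=\emptyset$. We find that $\mathcal E_t(y)=0$ unless $y_\ell\in K_r(\ell)$, and that
\[\mathcal E_t(y)\leq C\|y_\infty\|^{-N/2}\Xi_\infty^\theta(y_\infty)\prod_{p\in S(y)}Ce_p(y_p)^{1/2}\Xi^\theta_p(y_p).\]
The archimedean factor is integrable because $\frac N2>r-\frac12+\theta$. The product over $p$ is integrable by Lemma \ref{lem:82}.
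\end{proof}

\begin{remark}\label{rem:81}
Suppose that $n\geq3r+2$. Then we may replace $\Xi_v^\theta$ throughout by the constant function $1$, for which Proposition \ref{prop:12} is trivial. Indeed, we can take $d=4r+2$ above. The left side of \eqref{eq:85} is then $\preceq\|y\|^{-1}(\#\End A)^{-1/2}\leq\|y\|^{-3/2}$, and $\|y_\infty\|^{-N/2}$ is integrable. In this range our results are thus independent of \cite{Mo}.
\end{remark}

\section{\bf Application to classical Hermitian modular forms}\label{sec:9}

Let $\mathcal H_r$ be the Hermitian upper half-space of degree $r$, and put $\Gamma_r=G_r(\Q)\cap\GL_{2r}(\cO)$. Denote by $I_m(f)$ the classical Ikeda lift, that is, the component of $I$ over the identity of $\cC$. For $g\in S_\kappa(\Gamma_r,\det^{-\kappa/2})$ and $Z\in\mathcal H_N$ we put
\[\mathcal F_{f,g}(Z)=\int_{\Gamma_r\backslash\mathcal H_r}I_m(f)\bigl(\mat Z00W\bigr)\overline{g(W)}(\det\operatorname{Im}W)^{\kappa-2r}dW.\]
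Up to complex conjugation of the Fourier coefficients of $g$, this is the lift studied in \cite{AK} and \cite[\S4]{KY}.

\begin{theorem}\label{thm:91}
Suppose that $n\geq r+2$ and $I_m(f)\neq0$. Then $\mathcal F_{f,g}\neq0$ for every non-zero $g\in S_\kappa(\Gamma_r,\det^{-\kappa/2})$.
\end{theorem}

\begin{proof}
We regard $g$ as an element of $S_\kappa^{(r)}$ supported over the identity of $\cC$, and put $\cM=\cM(I,g)$. The component of $\cM$ over the identity is a non-zero multiple of $\mathcal F_{f,g}$. The square of its norm is
\begin{equation}\label{eq:91}
(\#\cC)^{-1}\sum_\xi\la\xi\cM,\cM\ra,
\end{equation}
where $\xi$ runs over all characters of $\cC$.

Suppose that $\xi^2\neq1$. We can choose a split prime $p$ such that $\xi_p^2\neq1$ and such that \eqref{eq:11} is strict for every eigenform in $S_\kappa^{(r)}$. By Lemma \ref{lem:42}, $\cM$ generates a sum of representations $\Sigma(\pi_p)$ of $G_N(\Q_p)$. Since $n-1\geq r+1$, it follows from \eqref{eq:43} that the Satake parameters of largest modulus of each $\Sigma(\pi_p)$ are exactly $\alpha_p^{\pm1}p^{(n-1)/2}$. Twisting by $\xi_p$ changes their product. Hence $\la\xi\cM,\cM\ra=0$.

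Thus only the characters with $\xi^2=1$ contribute to \eqref{eq:91}. Their sum is a positive multiple of the characteristic function $\epsilon$ of the subgroup of squares in $\cC$. So \eqref{eq:91} is a positive multiple of $\|\epsilon\cM\|^2$. The support condition on $g$ gives $\epsilon\cM=\cM(\epsilon I,g)$. The form $\epsilon I$ belongs to $\cI$, and it is non-zero because $I_m(f)\neq0$. Theorem \ref{thm:32} now shows that \eqref{eq:91} is positive.
\end{proof}

In particular, for $n\geq r+2$ and $I_m(f)\neq0$, the non-vanishing hypothesis in the theorem of Atobe and Kojima on the standard $L$-function of $\mathcal F_{f,g}$ is always satisfied.

\end{document}
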